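\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\subseteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}

\title[Extending ground model ultrafilters to $P$-points]
{Extending ground model ultrafilters to $P$-points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from an almost huge cardinal $\kappa$ with a measurable target,
Benhamou, Garti and Poveda obtained models in which $\kappa$ is supercompact,
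$2^\kappa$ is large, and each $\kappa$-complete ultrafilter of the ground model
is contained in a $P$-point. We give a short proof of their theorem which needs
only a supercompact cardinal. After the Laver preparation, one product forcing
gives each old ultrafilter a pseudo-intersection. A copy of a normal measure
placed on that set is the required $P$-point.
\end{abstract}

\maketitle

\section{Introduction}

A filter $\mathscr{F}$ over $\kappa$ has \emph{Galvin's property} if among any
$\kappa^+$ of its members there are $\kappa$ whose intersection lies in
$\mathscr{F}$. By a theorem of Galvin \cite{BHM}, all normal measures have this
property. So do all $\kappa$-complete $P$-points \cite{BG}, but a general
$\kappa$-complete ultrafilter need not have it \cite{BGS}. In fact, every
supercompact cardinal carries a counterexample \cite{Ben}.

Benhamou, Garti and Poveda showed that forcing can repair all the ultrafilters
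of the ground model at once. Their main result reads as follows. In it,
$\kappa$ is \emph{almost huge with target $\lambda$} when some elementary
$j\colon V\to M$ has $\crit(j)=\kappa$, $j(\kappa)=\lambda$ and
$M^{<\lambda}\s M$.

\begin{theorem}[{\cite[Theorem 2.20]{BGP}}]\label{BGPtheorem}
Let $\kappa$ be almost huge with a measurable target $\lambda$, and assume
$\mathsf{GCH}$. For each cardinal $\delta<\lambda$ with $\cf(\delta)>\kappa$
there is a generic extension $V[G_\delta]$ in which
\begin{enumerate}
\item $2^\kappa=\delta$;
\item each $\kappa$-complete ultrafilter over $\kappa$ from $V$ is contained in
a $P$-point.
\end{enumerate}
Moreover, $V[G_\delta]_\lambda$ satisfies {\rm(1)}, {\rm(2)} and ``$\kappa$ is
supercompact''.
\end{theorem}

The requirement that $\delta$ be a cardinal of cofinality above $\kappa$ is
tacit in \cite{BGP}. By K\"onig's theorem it is necessary for (1).

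The original proof adapts an iteration of Gitik and Shelah \cite{GiSh}, and it
builds the $P$-points along the iteration as unions of towers of ultrafilters.
This takes a coherent system of master conditions for the almost huge
embedding, and a measure on $\lambda$ to make their decisions agree.

The point of this note is that the $P$-points need not be built at all. Once an
old ultrafilter $\mathscr{U}$ has a pseudo-intersection $x$, \emph{every}
uniform ultrafilter containing $x$ extends $\mathscr{U}$. If $\kappa$ is still
measurable, we may therefore take any normal measure and move it to $x$ by a
bijection. So it is enough to add the pseudo-intersections, which can be done
in one step. The whole proof is in \S2. Besides elementary forcing it uses only
Laver's indestructibility theorem, whose sole task is to keep $\kappa$
supercompact. The argument applies to filters as well as to ultrafilters.

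The construction in \cite{BGP} has a further feature which is not part of the
theorem: its $P$-points are generated by $\s^*$-decreasing sequences of length
$\kappa^+$. In \S3, which is not needed for Theorem~\ref{BGPtheorem}, we
recover this too from a supercompact cardinal.

\smallskip

The ingredients are known, and we claim only their combination. Moving an
ultrafilter along an injection is folklore. Our forcing is a product of
generalized Mathias forcings (see \cite{GaSh}), essentially a single step of the
iteration in \cite{BGP}. Two earlier results also extend old ultrafilters to
copies of normal measures. One is a theorem of Woodin on fast function forcing,
presented by Hamkins in \cite[\S1]{Ham}. Together with the preservation
theorems proved there, it yields the case $\delta=\kappa^+$. The other is
\cite[Theorem 2.5]{BGP}, which starts from a huge cardinal and collapses the
generators of the old ultrafilters. Both lift an embedding in a way tailored to
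the ultrafilters in question, and neither prescribes the value of $2^\kappa$.

\smallskip

Ultrafilters are non-principal, the principal case of
Theorem~\ref{BGPtheorem} being trivial. We call a proper filter over $\kappa$
\emph{uniform} if it contains all co-bounded sets. We write $x\s^*A$ for
$|x\setminus A|<\kappa$. A \emph{pseudo-intersection} of a family
$\mathscr{F}\s\mathcal{P}(\kappa)$ is a set $x\in[\kappa]^\kappa$ with
$x\s^*A$ for all $A\in\mathscr{F}$. As in \cite{BGP}, stronger conditions are
larger. A poset is \emph{$\kappa$-directed-closed} if each directed subset of
size less than $\kappa$ has an upper bound.

\section{$P$-points from pseudo-intersections}

\subsection{Moving a measure}

\begin{definition}
A $\kappa$-complete ultrafilter $\mathscr{U}$ over $\kappa$ is a
\emph{$P$-point} if any $\kappa$ of its members have a pseudo-intersection in
$\mathscr{U}$.
\end{definition}

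It is well known that this amounts to asking that each
$f\colon\kappa\to\kappa$ be constant or ${<}\kappa$-to-one on a set in
$\mathscr{U}$. Normal measures are $P$-points, since a diagonal intersection is
a pseudo-intersection. The next observation replaces the towers of
ultrafilters.

\begin{lemma}\label{move}
Let $\mathscr{D}$ be a $P$-point over $\kappa$. If
$\mathscr{F}\s\mathcal{P}(\kappa)$ has a pseudo-intersection, then
$\mathscr{F}$ is contained in a $P$-point which is Rudin-Keisler equivalent to
$\mathscr{D}$.
\end{lemma}

\begin{proof}
Let $x$ be the pseudo-intersection, fix a bijection $e\colon\kappa\to x$, and
put
$$\mathscr{U}:=\{X\s\kappa\mid e^{-1}[X]\in\mathscr{D}\}.$$
As $e$ is injective, $\mathscr{U}$ is a non-principal $\kappa$-complete
ultrafilter equivalent to $\mathscr{D}$. If $A\in\mathscr{F}$ then $e^{-1}[A]$
is co-bounded, so $A\in\mathscr{U}$. Given
$\langle X_\alpha\mid\alpha<\kappa\rangle$ in $\mathscr{U}$, let
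$Y\in\mathscr{D}$ be a pseudo-intersection of the sets $e^{-1}[X_\alpha]$. Then
$e[Y]\in\mathscr{U}$ and $e[Y]\s^*X_\alpha$ for all $\alpha<\kappa$.
\end{proof}

\subsection{Adding the pseudo-intersections}

\begin{lemma}\label{product}
Let $\kappa$ be inaccessible, let $\mu=\mu^\kappa>\kappa$, and let
$\langle\mathscr{F}_i\mid i<\mu\rangle$ be uniform $\kappa$-complete filters
over $\kappa$. There is a $\kappa$-directed-closed, $\kappa^+$-cc poset
$\mathbb{M}$ which forces that $2^\kappa=\mu$ and that each $\mathscr{F}_i$ has
a pseudo-intersection.
\end{lemma}

\begin{proof}
A condition is a function $p$ with $\dom(p)\in[\mu]^{<\kappa}$ and
$p(i)=(a^p_i,A^p_i)\in[\kappa]^{<\kappa}\times\mathscr{F}_i$. We call $a^p_i$ a
\emph{stem}. Let $p\leq q$ if $\dom(p)\s\dom(q)$ and, for all $i\in\dom(p)$,
$$a^p_i\s a^q_i\s a^p_i\cup A^p_i\quad\text{and}\quad A^q_i\s A^p_i.$$

To bound a directed set of fewer than $\kappa$ conditions, take at each
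coordinate the union of the stems and the intersection of the sets $A^p_i$.
Among any $\kappa^+$ conditions, the $\Delta$-system lemma and
$\kappa^{<\kappa}=\kappa$ give two with the same stems on their common domain,
and these are compatible. Thus $\mathbb{M}$ is $\kappa$-directed-closed and
$\kappa^+$-cc. In particular, it preserves cardinals.

Let $g$ be generic and put $x_i:=\bigcup\{a^p_i\mid p\in g,\ i\in\dom(p)\}$.
Then
\begin{equation}\label{between}
a^p_i\s x_i\s a^p_i\cup A^p_i\qquad\text{whenever $p\in g$ and $i\in\dom(p)$.}
\tag{$*$}
\end{equation}
Any element of $A^p_i$ can be added to $a^p_i$, so by density $x_i$ is
unbounded in $\kappa$. For $A\in\mathscr{F}_i$ it is dense to have
$A^p_i\s A$, so $x_i\s^*A$ by \eqref{between}.

Given $i\neq k$ in $\dom(p)$, pick $\nu\in A^p_i\setminus a^p_k$, add it to
$a^p_i$ and delete it from $A^p_k$. The new condition forces
$\nu\in x_i\setminus x_k$. Hence the sets $x_i$ are distinct and
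$2^\kappa\geq\mu$. Finally, $|\mathbb{M}|=\mu$, so there are only
$\mu^\kappa=\mu$ nice names for subsets of $\kappa$.
\end{proof}

\subsection{The main theorem}

We use Laver's theorem in its usual form.

\begin{theorem}[Laver \cite{Lav}]\label{Laver}
If $\kappa$ is supercompact, there is a $\kappa$-cc poset $\mathbb{P}$ of size
$\kappa$ such that $\kappa$ is supercompact in every extension of
$V^{\mathbb{P}}$ by a $\kappa$-directed-closed poset.
\end{theorem}

\begin{theorem}\label{main}
Assume $\mathsf{GCH}$. Let $\kappa$ be supercompact and let $\delta$ be a
cardinal with $\cf(\delta)>\kappa$. In some set-generic extension $\kappa$ is
supercompact, $2^\kappa=\delta$, and each uniform $\kappa$-complete filter over
$\kappa$ from $V$ is contained in a $P$-point.
\end{theorem}

\begin{proof}
Put $\mu:=\max(\delta,\kappa^{++})$. By $\mathsf{GCH}$ we have
$\mu^\kappa=\mu$, and we can list the uniform $\kappa$-complete filters over
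$\kappa$ as $\langle\mathscr{F}_i\mid i<\mu\rangle$, allowing repetitions.

Let $G$ be generic for Laver's poset $\mathbb{P}$. Since $|\mathbb{P}|=\kappa$,
we still have $\mu^\kappa=\mu$ in $V[G]$. Since $\mathbb{P}$ is $\kappa$-cc,
each subfamily of $\mathscr{F}_i$ of size less than $\kappa$ in $V[G]$ is
covered by such a subfamily in $V$. So the upward closure of $\mathscr{F}_i$ is
a uniform $\kappa$-complete filter in $V[G]$.

Force over $V[G]$ with the poset $\mathbb{M}$ that Lemma~\ref{product} provides
for these filters. This makes $2^\kappa=\mu$, which is $\delta$ unless
$\delta=\kappa^+$. In that case force also with $\Col(\kappa^+,\mu)$, which
adds no subsets of $\kappa$ and so makes $2^\kappa=\kappa^+$.

In both cases the forcing over $V[G]$ is $\kappa$-directed-closed. Hence in the
final model $\kappa$ is supercompact, and in particular it carries a normal
measure. Each $\mathscr{F}_i$ has a pseudo-intersection there, so it is
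contained in a $P$-point by Lemma~\ref{move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BGPtheorem}]
Let $j$ be an almost huge embedding with target $\lambda$. For
$\kappa\leq\theta<\lambda$, the set
$\{X\s\mathcal{P}_\kappa(\theta)\mid j[\theta]\in j(X)\}$ is a normal fine
measure, and it belongs to $V_\lambda$. As $\lambda$ is inaccessible,
$V_\lambda$ is a model of $\mathsf{ZFC}+\mathsf{GCH}$ in which $\kappa$ is
supercompact. Apply Theorem~\ref{main} inside $V_\lambda$, and let $G_\delta$
be $V$-generic for the resulting poset. This poset belongs to $V_\lambda$, so
$V[G_\delta]_\lambda=V_\lambda[G_\delta]$, which satisfies (1), (2) and
``$\kappa$ is supercompact''. Clauses (1) and (2) concern only sets of rank
below $\lambda$, so they hold in $V[G_\delta]$ too.
\end{proof}

\begin{remark}
For $\delta\geq\kappa^{++}$ all cardinals from $\kappa$ on are preserved. For
$\delta=\kappa^+$ the only exception is $\kappa^{++}$.
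\end{remark}

\begin{remark}
One aim in \cite{BGP} was to obtain Galvin's property without making the
ultrafilters equivalent to normal ones. Our model allows this as well, since
Lemma~\ref{move} accepts any $P$-point, and a supercompact cardinal carries
$P$-points not equivalent to a normal measure. We recall the classical example
(for background see \cite{Kan}). For $\alpha<\kappa$ let $\alpha^*<\kappa$ be
the least measurable above $\alpha$. Fix normal measures $\mathscr{D}_\alpha$
over $\alpha^*$ and $\mathscr{D}$ over $\kappa$. Put
$X':=\{\alpha<\kappa\mid X\cap\alpha^*\in\mathscr{D}_\alpha\}$ and
$\mathscr{E}:=\{X\s\kappa\mid X'\in\mathscr{D}\}$, a $\kappa$-complete
ultrafilter. If $X_\xi\in\mathscr{E}$ for $\xi<\kappa$ and $Y$ is the diagonal
intersection of the sets $X'_\xi$, then
$\bigcup_{\alpha\in Y}(\alpha^*\cap\bigcap_{\xi<\alpha}X_\xi)$ is a
pseudo-intersection of the $X_\xi$ in $\mathscr{E}$. So $\mathscr{E}$ is a
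$P$-point. But $\alpha\mapsto\alpha^*$ is neither constant nor injective on any
set in $\mathscr{E}$, which cannot happen for a copy of a normal measure.
\end{remark}

\section{An application to generating sequences}

A sequence of members of an ultrafilter $\mathscr{U}$ \emph{generates}
$\mathscr{U}$ if each $X\in\mathscr{U}$ satisfies $y\s^*X$ for some term $y$.
If a $P$-point is generated by $\kappa^+$ sets, then it is generated by a
$\s^*$-decreasing sequence of length $\kappa^+$: take pseudo-intersections
recursively. The map $e$ of Lemma~\ref{move} carries generating sequences to
generating sequences. Thus, to give all our $P$-points such a sequence, we need
just \emph{one} normal measure generated by $\kappa^+$ sets.

It is known how to force such a measure from a supercompact cardinal. The
method is attributed in \cite{BCGHP} to unpublished work of Carlson and Woodin,
and versions of it appear in \cite{GiSh,DzSh,GaSh,BT,BFFM,BCGHP}. We include a
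proof for completeness. The master condition and the truncation follow
\cite{BFFM}. As in \cite{BCGHP} we iterate with filters, but we choose them by
plain bookkeeping.

We need one feature of Laver's construction (\cite{Lav}; see also \cite{Cum}).
His poset satisfies $\mathbb{P}\s V_\kappa$. Given a $\mathbb{P}$-name
$\dot{\mathbb{Q}}$ for a $\kappa$-directed-closed poset and a sufficiently
large cardinal $\theta$, there is $j\colon V\to M$ with $\crit(j)=\kappa$,
$j(\kappa)>\theta$, $M^\theta\s M$ and
$j(\mathbb{P})\simeq\mathbb{P}*\dot{\mathbb{Q}}*\dot{\mathbb{R}}$, where
$\dot{\mathbb{R}}$ is forced over $M$ to be $\theta^+$-closed.

\begin{proposition}
The extension in Theorem~\ref{main} can be chosen so that the $P$-points
obtained are generated by $\s^*$-decreasing sequences of length $\kappa^+$.
\end{proposition}

\begin{proof}
This is automatic if $\delta=\kappa^+$, so assume $\delta\geq\kappa^{++}$. Let
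$G\s\mathbb{P}$ be generic and work in $W:=V[G]$, where $\delta^\kappa=\delta$
and $2^\delta=\delta^+$. Let
$\langle\mathbb{Q}_\alpha\mid\alpha\leq\delta^+\rangle$ be a
${<}\kappa$-support iteration whose step $\alpha$ is the one-coordinate version
of $\mathbb{M}$, for a uniform $\kappa$-complete filter
$\dot{\mathscr{F}}_\alpha$ specified below. Put
$\mathbb{Q}:=\mathbb{Q}_{\delta^+}$. Write $g$ for the generic filter,
$g_\alpha$ for its restriction to $\mathbb{Q}_\alpha$, and $x_\alpha$ for the
pseudo-intersection added at step $\alpha$.

Each $\mathbb{Q}_\alpha$ is $\kappa$-directed-closed. The conditions whose
stems are check names are dense: choose $p_0\leq p_1\leq\cdots$ so that
$p_{n+1}$ decides all the stems of $p_n$, and take the coordinatewise bound.
Hence $\mathbb{Q}_\alpha$ is $\kappa^+$-cc, as in Lemma~\ref{product}. Using
nice names for the second components, we see by induction on $\alpha<\delta^+$
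that $\mathbb{Q}_\alpha$ has a dense subset of size at most $\delta$. We form
nice names from this subset, so there are at most $\delta$ nice
$\mathbb{Q}_\alpha$-names for subsets of $\kappa$. Every step adds a new subset
of $\kappa$, so $2^\kappa=\delta$ in $W[g_\alpha]$ for
$\delta\leq\alpha<\delta^+$.

A family of at most $\delta$ subsets of $\kappa$ in $W[g]$ is given by a set of
nice $\mathbb{Q}_\beta$-names in $W$, for some $\beta<\delta^+$. Since
$2^\delta=\delta^+$, the usual bookkeeping lets us arrange the following.
\begin{enumerate}
\item[$(\dagger)$] Let $\mathcal{B}\in W[g]$ be a family of at most $\delta$
subsets of $\kappa$, any fewer than $\kappa$ of which have unbounded
intersection. Then for some $\alpha<\delta^+$ we have
$\mathcal{B}\in W[g_\alpha]$, and $\mathscr{F}_\alpha$ is the least uniform
$\kappa$-complete filter of $W[g_\alpha]$ which includes $\mathcal{B}$.
\end{enumerate}

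\begin{claim}
In $W[g]$ there is a normal measure $\mathscr{D}$ over $\kappa$ such that any
$\delta$ members of $\mathscr{D}$ have a pseudo-intersection in $\mathscr{D}$.
\end{claim}

\begin{proof}[Proof of claim]
Take $\theta>\delta^+$ large, and $j$ and $\mathbb{R}$ as above. The model
$M[G*g]$ is closed under $\theta$-sequences in $W[g]$, by the chain condition,
so $\mathbb{R}$ is $\theta^+$-closed in $W[g]$. Let $H\s\mathbb{R}$ be
$W[g]$-generic and lift $j$ to $j\colon W\to N:=M[G*g*H]$. Then $N$ is closed
under $\theta$-sequences in $W[g][H]$.

Work in $N$. For $\alpha<\delta^+$ let $\dot B_\alpha$ be a
$j(\mathbb{Q}_\alpha)$-name for the intersection of all the sets $j(\dot A)$,
where $\dot A$ is a nice $\mathbb{Q}_\alpha$-name with
$\Vdash\dot A\in\dot{\mathscr{F}}_\alpha$. As $\delta<j(\kappa)$, it is forced
that $\dot B_\alpha\in j(\dot{\mathscr{F}}_\alpha)$. So there is a condition
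$m\in j(\mathbb{Q})$ with domain $j[\delta^+]$ such that $m(j(\alpha))$ names
$$\bigl(x_\alpha\cup(\{\kappa\}\cap\dot B_\alpha),\ \dot B_\alpha\bigr).$$

We check that $j(p)\leq m$ for all $p\in g$, by induction on the coordinates.
Note that $\dom(j(p))=j[\dom(p)]$. We may assume $p(\alpha)=(\check a,\dot A)$
with $\dot A$ as above, so that $j(p)(j(\alpha))=(\check a,j(\dot A))$. Let
$A:=\dot A^{g_\alpha}$. By induction $m\rest j(\alpha)$ extends $j(q)$ for all
$q\in g_\alpha$, so it forces $A\s j(\dot A)$. It also forces
$\dot B_\alpha\s j(\dot A)$. Since $a\s x_\alpha\s a\cup A$, it forces
$(\check a,j(\dot A))\leq m(j(\alpha))$, as required.

Force over $W[g][H]$ with $j(\mathbb{Q})$ above $m$, lift $j$ to $W[g]$, and
put
$$\mathscr{D}:=\{X\in\mathcal{P}(\kappa)^{W[g]}\mid\kappa\in j(X)\}.$$
Both forcings used after $W[g]$ are $\theta^+$-closed, so $\mathscr{D}$ belongs
to $W[g]$, where it is a normal measure. Given $\mathcal{B}\s\mathscr{D}$ of
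size at most $\delta$, take $\alpha$ as in $(\dagger)$. Then
$\mathscr{F}_\alpha\s\mathscr{D}$, so $\kappa\in B_\alpha$, and $m$ puts
$\kappa$ into $j(x_\alpha)$. Thus $x_\alpha$ is a pseudo-intersection of
$\mathcal{B}$ in $\mathscr{D}$.
\end{proof}

Fix a $\mathbb{Q}$-name $\dot{\mathscr{D}}$ for $\mathscr{D}$. In $W[g]$ choose
$f\colon\delta^+\to\delta^+$ such that, for each $\beta<\delta^+$,
\begin{enumerate}
\item[(a)] for every nice $\mathbb{Q}_\beta$-name $\dot X$ for a subset of
$\kappa$, some member of $g_{f(\beta)}$ decides whether
$\dot X\in\dot{\mathscr{D}}$;
\item[(b)] $\mathscr{D}\cap W[g_\beta]$ has a pseudo-intersection in
$\mathscr{D}\cap W[g_{f(\beta)}]$.
\end{enumerate}
There are at most $\kappa^{++}\leq\delta$ uniform $\kappa$-complete filters
over $\kappa$ in $V$, and $(\dagger)$ applies to each of them by the covering
argument of Theorem~\ref{main}. So we can pick $\gamma\in(\delta,\delta^+)$ of
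cofinality $\kappa^+$, closed under $f$, such that all of them have
pseudo-intersections in $W[g_\gamma]$.

The desired model is $W[g_\gamma]$. There $2^\kappa=\delta$, and $\kappa$ is
supercompact by Theorem~\ref{Laver}. By the chain condition, each subset of
$\kappa$ in $W[g_\gamma]$ lies in $W[g_\beta]$ for some $\beta<\gamma$. By (a),
then, $\mathscr{D}\cap W[g_\gamma]$ can be computed from $g_\gamma$ and
$\dot{\mathscr{D}}$. So it belongs to $W[g_\gamma]$ and is a normal measure
there. By (b), applied along a cofinal $\kappa^+$-sequence in $\gamma$, it is
generated by $\kappa^+$ sets. Now apply Lemma~\ref{move} to this measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} J. E. Baumgartner, A. Hajnal and A. M\'at\'e, \emph{Weak
saturation properties of ideals}, Infinite and finite sets (Keszthely, 1973),
Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 137--158.

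\bibitem{Ben} T. Benhamou, \emph{Saturation properties of ultrafilters in
canonical inner models}, arXiv:2212.14096.

\bibitem{BCGHP} T. Benhamou, J. Cummings, G. Goldberg, Y. Hayut and A. Poveda,
\emph{Isomorphism classes of generating sets}, arXiv:2504.18381.

\bibitem{BGP} T. Benhamou, S. Garti and A. Poveda, \emph{Galvin's property at
large cardinals and an application to partition calculus}, Israel J. Math.
(2025). Numbering refers to arXiv:2207.07401.

\bibitem{BGS} T. Benhamou, S. Garti and S. Shelah, \emph{Kurepa trees and the
failure of the Galvin property}, Proc. Amer. Math. Soc. \textbf{151} (2023),
1301--1309.

\bibitem{BG} T. Benhamou and M. Gitik, \emph{Intermediate models of
Magidor-Radin forcing, Part II}, Ann. Pure Appl. Logic \textbf{173} (2022),
103107.

\bibitem{BT} A. D. Brooke-Taylor, \emph{Small $\mathfrak{u}_\kappa$ and large
$2^\kappa$ for supercompact $\kappa$}, arXiv:1206.4161.

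\bibitem{BFFM} A. D. Brooke-Taylor, V. Fischer, S. D. Friedman and
D. C. Montoya, \emph{Cardinal characteristics at $\kappa$ in a small
$\mathfrak{u}(\kappa)$ model}, Ann. Pure Appl. Logic \textbf{168} (2017),
37--49.

\bibitem{Cum} J. Cummings, \emph{Iterated forcing and elementary embeddings},
Handbook of set theory, Springer, 2010, 775--883.

\bibitem{DzSh} M. D\v{z}amonja and S. Shelah, \emph{Universal graphs at the
successor of a singular cardinal}, J. Symbolic Logic \textbf{68} (2003),
366--388.

\bibitem{GaSh} S. Garti and S. Shelah, \emph{Partition calculus and cardinal
invariants}, J. Math. Soc. Japan \textbf{66} (2014), 425--434.

\bibitem{GiSh} M. Gitik and S. Shelah, \emph{On densities of box products},
Topology Appl. \textbf{88} (1998), 219--237.

\bibitem{Ham} J. D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl.
Logic \textbf{101} (2000), 103--146.

\bibitem{Kan} A. Kanamori, \emph{Ultrafilters over a measurable cardinal}, Ann.
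Math. Logic \textbf{10} (1976), 315--356.

\bibitem{Lav} R. Laver, \emph{Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing}, Israel J. Math.
\textbf{29} (1978), 385--388.

\end{thebibliography}

\end{document}
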